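# Equivalence of deterministic pushdown register automata is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that language equivalence is decidable for deterministic pushdown automata over an infinite alphabet. The automata keep data values in registers and on the stack, test them for equality and against unary predicates, and may use unrestricted ε-moves. The proof rests on a cutoff theorem: two such automata with r registers are equivalent as soon as they agree on all words built from 12r values of each minterm of their predicates. The cutoff follows from a linear independence theorem for unions of noncrossing partitions.

## 1. Introduction

### Previous results

Over a finite alphabet, equivalence of deterministic pushdown automata (DPDA) is decidable, by Sénizergues [13]. Stirling and Jančar [15, 6] showed that it lies in TOWER.

Over an infinite alphabet, equivalence is well understood when there is no stack.

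- Murawski, Ramsay and Tzevelekos [10] give a polynomial algorithm for deterministic register automata whose registers hold distinct values.
- D'Antoni, Ferreira, Sammartino and Silva [5] prove decidability for deterministic *symbolic* register automata, which also test unary predicates.
- Bojańczyk, Fijalkow, Klin and Moerman [1] give an EXPTIME algorithm for unambiguous and weighted register automata.

Pushdown register automata go back to Cheng and Kaminski [3]; see also [2]. Their emptiness problem is EXPTIME-complete, and 3r data values suffice to witness nonemptiness [9]. Their bisimilarity problem is undecidable, even with a visibly pushdown stack [11], although it is decidable over finite alphabets.

For two deterministic automata with synchronised stacks, a product construction reduces equivalence to emptiness. To my knowledge, the general deterministic case has remained open, even with equality as the only test.

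### New results

The definitions are in Section 2. A *minterm* is a class of data values that the predicates and constants of the two automata do not distinguish.

**Theorem 1 (cutoff).** Let 𝒜 and ℬ be deterministic, unambiguous or ℚ-weighted pushdown register automata, each with at most r registers. Let S contain at least min(|M|, 12r) values from every minterm M. If 𝒜 and ℬ agree on all words with data in S, then they agree on all words.

**Theorem 2.** Language equivalence of deterministic pushdown register automata is decidable over every effective data domain. With equality and constants only, the problem is in TOWER, and for each fixed r it is polynomial-time equivalent to ordinary DPDA equivalence.

Section 7 extends decidability to transducers and to automata with uninterpreted relations of any arity. It also gives consequences for unambiguous and weighted automata.

### The approach

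We handle unary predicates with the normalisation idea of [5]. Once guards are split into minterms, data matter only through their equalities and through whether each minterm has enough elements. In [5], "enough" means more than the number of registers occupied by that minterm. Two automata are compared by tracking a partial bijection between their stored values.

With stacks, both the number of stored values and the bijection are unbounded. We show that a threshold on the size of minterms still exists. We expand the difference of the two automata as a linear combination of equality patterns. Each pattern comes from one run of *one* automaton, so it is a union of 3r noncrossing partitions (Section 4). Such patterns remain linearly independent over 12r values (Section 3). The two stacks never have to be aligned.

## 2. The model

Fix a set D of data values with a family of unary predicates, and a symbol ♯ ∉ D for an empty register. The domain is *effective* if one can decide whether a given Boolean combination of predicates and singletons has at least k elements, for given k. This is the cardinality test used in [5]. The basic example is an infinite set with no predicates. We write [n] = {1,…,n}.

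A *pushdown register automaton* (PDRA) has r ≥ 1 registers, finite sets Σ and Γ of input and stack tags, finitely many states, an initial state, and a set of final states. It reads words over Σ × D. Each of its finitely many transitions carries one of these operations:

- read(a,i): consume an input letter (a,d) and store d in register i.
- push(γ,i): push (γ,d), where d is the content of register i.
- pop(γ,i): remove a top stack cell of the form (γ,d) and store d in register i.
- i := j or i := d: copy register j, or a constant d ∈ D ∪ {♯}, into register i.
- test(g): continue only if g holds. Here g is a Boolean combination of equalities between registers and predicates applied to registers. Predicates are false on ♯.
- guess(i): store an arbitrary element of D in register i.

A transition of a symbolic register automaton, for example, is a read into a spare register, followed by a test and some copies.

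A *run* is a sequence of transitions and configurations that starts in the initial state, with empty registers and empty stack. It is *accepting on w* if it reads exactly w and ends in a final state, and no proper prefix does both. The last condition does not affect the language L(𝒜).

A PDRA is *deterministic* if it has no guesses and every state with several outgoing transitions has only reads with distinct tags, only pops with distinct tags, or only tests with mutually exclusive guards. It is *unambiguous* if each word has at most one accepting run. Deterministic automata are unambiguous.

A *weighted* PDRA has rational weights on its transitions, and must have finitely many accepting runs on each word. Its value f_𝒜(w) is the sum, over those runs, of the product of their weights. An unambiguous automaton with all weights 1 computes the characteristic function of its language. It therefore suffices to prove Theorem 1 for weighted automata.

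The *minterms* of 𝒜 and ℬ are the classes of the finite partition of D generated by their predicates and by the singletons of their constants. An *N-sample* is a set containing at least min(|M|, N) elements of each minterm M.

## 3. Layered partitions are linearly independent

Two disjoint sets of integers *cross* if there are i < j < k < l with i, k in one set and j, l in the other. A partition is *c-layered* if its blocks can be coloured with c colours so that no two blocks of the same colour cross.

For a partition π of [n] and an n-tuple x, let δ_π(x) be 1 if x is constant on every block of π, and 0 otherwise. Different blocks are allowed to have equal values.

**Theorem 3.** For every n, the functions δ_π on [4c]ⁿ, where π ranges over the c-layered partitions of [n], are linearly independent over 𝔽₂ and over ℚ.

The case c = 1 over ℚ is classical and follows from Tutte's determinant formula [17, 7]. Combining layers through a leading-term argument is inspired by the treatment of secant varieties in [16].

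We need an elementary uncrossing fact. Let L and R be finite sets of integers, possibly overlapping. A bijection g: L → R is *forward* if g(i) > i for all i. A *crossing* of g is a pair i, i′ with i < i′ < g(i) < g(i′).

**Lemma 4.** A forward bijection L → R without crossings is the unique maximiser of ∑ᵢ (g(i) − i)² among forward bijections L → R.

*Proof.* Exchanging the two images in a crossing gives another forward bijection and increases the sum by 2(i′ − i)(g(i′) − g(i)) > 0. So every maximiser has no crossings.

It remains to show that at most one forward bijection has no crossings. Let j = min R, and let i′ be the largest element of L below j. If g(i) = j for some i < i′, then i < i′ < j < g(i′) is a crossing. Hence g(i′) = j. Delete i′ from L and j from R, and use induction. ∎

*Proof of Theorem 3.* A rational dependence can be scaled to have coprime integer coefficients and then reduced modulo 2. So it suffices to work over 𝔽₂.

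An *arc* of a partition σ is a pair i < j of consecutive elements of one block. Define

- b(σ), the number of blocks;
- s(σ), the sum of max C − min C over the blocks C;
- q(σ), the sum of (j − i)² over the arcs.

Order the triples κ(σ) = (b(σ), −s(σ), q(σ)) lexicographically.

Fix a c-layered partition π and a suitable colouring of its blocks. Let λ(i) be the colour of the block containing i. Call the minima of the blocks of π *openers* and their maxima *closers*. A singleton is both.

Identify [4c] with [c] × {0,1} × {0,1}. Put Xᵢ = {λ(i)} × Uᵢ × Wᵢ, where

- Uᵢ = {0} if i is an opener, and Uᵢ = {0,1} otherwise;
- Wᵢ = {0} if i is a closer, and Wᵢ = {0,1} otherwise.

Let Λ_π be the linear functional that sums a function over X₁ × ⋯ × Xₙ. For every partition σ of [n],

$$
\Lambda_\pi(\delta_\sigma)=\prod_{C\in\sigma}\Big|\bigcap_{i\in C}X_i\Big| \pmod 2 .
$$

Each factor is 0, 1, 2 or 4. So Λ_π(δ_σ) = 1 exactly when

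(∗) every block of σ is monochromatic under λ and contains an opener and a closer.

In particular, Λ_π(δ_π) = 1.

**Claim.** If σ ≠ π satisfies (∗), then κ(σ) < κ(π).

There are b(π) openers, so b(σ) ≤ b(π). If this inequality is strict, the claim holds.

Otherwise each block C of σ contains exactly one opener o_C and exactly one closer z_C. Then

$$
s(\sigma)=\sum_C(\max C-\min C)\ \ge\ \sum_C (z_C-o_C)=s(\pi).
$$

If this inequality is strict, the claim again holds.

Otherwise min C = o_C and max C = z_C for every C. So σ and π have the same block minima and the same block maxima. In each colour, the arcs of either partition then form a forward bijection from the non-closers of that colour to the non-openers of that colour.

For π these bijections have no crossings, because arcs of one block never cross and blocks of one colour do not cross. Arcs determine a partition, so σ gives a different bijection in some colour. Lemma 4 yields q(σ) < q(π), which proves the claim.

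Now suppose ∑_{σ∈P} δ_σ = 0 for a nonempty set P of c-layered partitions. Choose π ∈ P with κ(π) least. By the claim, Λ_π vanishes on every term except δ_π. Applying it gives 1 = 0, a contradiction. ∎

## 4. Equality patterns along one run

Fix the transition sequence of a run of an r-register PDRA. Number its steps 1,…,T, so that step t leads from time t − 1 to time t. Designate some of the read and guess steps as *sources*.

All other operations only copy values or load constants. So the transition sequence determines, at each time, which registers and stack cells contain a copy of the value obtained at source u. We say that these *hold* u. Two sources *meet* if at some time both are held in registers.

A partition of the sources is *local* if each block is connected under the meeting relation. For a block B, let V_B be the set of times at which some register holds a source in B. Note that B ⊆ V_B.

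**Lemma 5.** Let ρ be a local partition.

(a) Its blocks can be ordered so that each V_B intersects V_C for at most 3r − 1 earlier blocks C.

(b) The partition ρ is 3r-layered.

The number 3r is the same one that governs reachability in [9].

*Proof.* Define a graph G on the times 0,…,T. It has all edges {t − 1, t}. It also has an edge {s,t} whenever the cell pushed at step s + 1 is popped at step t.

By the stack discipline, no two edges cross. Placing the times in order on a circle and drawing the edges as chords shows that G is outerplanar.

Each V_B is connected in G. Indeed, suppose a register holds u at a time t > u. Either a register held u at time t − 1, or step t popped it. In the second case a register held u just before the matching push. In both cases t has an earlier neighbour at which a register holds u. So the times at which a register holds u form a connected set. These sets intersect for sources that meet, and ρ is local, so V_B is connected.

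Each time belongs to at most r of the sets V_B.

(a) Being outerplanar, G has a tree decomposition with bags of size at most 3. Root it. The bags that intersect V_B form a subtree. Order the blocks by nondecreasing depth of the top node of this subtree.

Suppose C precedes B and V_C intersects V_B. The two subtrees share a node, so the top node of B's subtree lies in C's subtree. The bag at that node intersects at most 3r of the sets, and V_B is one of them. This leaves at most 3r − 1 possibilities for C.

(b) By (a), greedy colouring with 3r colours gives different colours to B and C whenever V_B and V_C intersect. Two disjoint connected vertex sets of G cannot cross, since two paths in a disc with alternating endpoints on its boundary must intersect. As B ⊆ V_B, blocks of the same colour do not cross. ∎

## 5. Proof of the cutoff theorem

Put N = 12r. After shrinking S, assume that it has exactly min(|M|, N) elements of each minterm M. Call M *small* if |M| < N, and *large* otherwise. Small minterms are contained in S, and every constant lies in a small minterm.

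Fix a word w. We show that f_𝒜(w) = f_ℬ(w).

Number from 1 to n, left to right, the positions of w whose data lie in large minterms. Let M₁,…,Mₙ be those minterms. If n = 0, then w has its data in S and we are done.

Let E be the union of S and the data of w, and put

$$
X=\prod_{i=1}^n (M_i\cap E).
$$

For x ∈ X, let w[x] be w with the data at the numbered positions replaced by x. The word w itself has this form. Call a partition of [n] *typed* if Mᵢ = Mⱼ whenever i and j share a block.

**Lemma 6.** On X, the function x ↦ f_𝒜(w[x]) is a rational linear combination of functions δ_π with π typed and 3r-layered.

*Proof.* The set X is finite, so the words w[x] have finitely many accepting runs in total. Choose a finite set E′ ⊇ E containing all values guessed in these runs.

The *skeleton* of such a run records its transition sequence and some information about each read or guess. If the value obtained lies in a small minterm, it records the value. Otherwise it records only the minterm, and we designate the step as a source.

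Fix one of the finitely many skeletons τ. Its sources are n reads and some guesses. Let Y_τ be the set of assignments that give each guess source a value of E′ in its recorded minterm. For x ∈ X and y ∈ Y_τ, let χ_τ(x,y) be 1 if all tests of τ succeed with these source values, and 0 otherwise.

Apart from the tests, all conditions for being an accepting run on w[x] depend only on τ. Hence

$$
f_{\mathcal A}(w[x])=\sum_\tau \operatorname{weight}(\tau)\sum_{y\in Y_\tau}\chi_\tau(x,y).
$$

Along τ, every register holds either a source or a known value. A known value is ♯ or an element of a small minterm. So τ determines the outcome of every predicate. It also determines the outcome of every equality, except those between two distinct sources with the same minterm. Two sources compared in this way meet.

Thus χ_τ is a Boolean function of equalities between sources that meet and have the same minterm. Write it as a multilinear integer polynomial in the indicators of these equalities. Each monomial equals δ_ρ(x,y), where ρ is the partition of the sources into the connected components of the equalities in that monomial. This partition is local, so it is 3r-layered by Lemma 5. Each of its blocks has a single minterm.

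Finally, sum δ_ρ(x,y) over y. In a block containing a read, all guesses are forced to equal the value read, which lies in E′. A block consisting only of guesses, with minterm M, contributes the factor |M ∩ E′|. The sum is therefore a constant times δ_π(x), where π is the restriction of ρ to the reads. This restriction is typed and 3r-layered. ∎

Apply Lemma 6 to both automata and collect terms:

$$
f_{\mathcal A}(w[x])-f_{\mathcal B}(w[x])=\sum_\pi \alpha_\pi\,\delta_\pi(x)\qquad(x\in X), \tag{1}
$$

where π ranges over the typed 3r-layered partitions.

For each large minterm M, fix a bijection e_M: [N] → M ∩ S. Given z ∈ [N]ⁿ, put xᵢ = e_{Mᵢ}(zᵢ). Then w[x] has all its data in S, so the left side of (1) is zero. Also δ_π(x) = δ_π(z) for every typed π.

Hence ∑ α_π δ_π vanishes on [N]ⁿ. By Theorem 3 with c = 3r, every α_π is zero. So (1) vanishes on all of X, and f_𝒜(w) = f_ℬ(w). This proves Theorem 1. ∎

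## 6. Proof of Theorem 2

Since the domain is effective, we can list the minterms and compute min(|M|, 12r) for each. This describes a finite 12r-sample S, with its predicates and constants, up to isomorphism.

On inputs with data in S, a deterministic PDRA stores only elements of S ∪ {♯}. Put the register contents into the control state and use Γ × (S ∪ {♯}) as the stack alphabet. This gives an ordinary DPDA 𝒜_S with

$$
L(\mathcal A_S)=L(\mathcal A)\cap(\Sigma\times S)^* .
$$

By Theorem 1, L(𝒜) = L(ℬ) if and only if L(𝒜_S) = L(ℬ_S). The latter is decidable [13].

With equality and k constants only, |S| ≤ 12r + k. The reduction then takes exponential time, so the TOWER bound of [15, 6] carries over. For fixed r it takes polynomial time. Conversely, a DPDA is a deterministic PDRA that ignores its data. ∎

**Orbit-finite automata.** Theorem 2 also covers deterministic nominal pushdown automata [2] over the equality atoms. Represent each state, letter and stack symbol by the name of its orbit and a tuple enumerating its least support. The result of an equivariant transition function is supported by the atoms of its arguments. So, for each choice of argument orbits and each equality type of the argument tuples, we can fix a representation of the result that uses only those atoms.

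Reading, pushing and popping tuples one entry at a time now gives a deterministic PDRA. It accepts exactly the representations of the accepted words. Every word has a representation, so two nominal automata are equivalent if and only if their translations are.

## 7. Further consequences

### Transducers

A *deterministic pushdown register transducer* is a deterministic PDRA with one more operation. This operation outputs a tag together with the content of a nonempty register. The transducer maps each accepted word to the output of its accepting run.

**Corollary 7.** Over an effective domain, it is decidable whether two such transducers compute the same partial function.

*Proof.* Give each output tag b a new input tag b′. For k ≥ 1, consider the words w·(b′,d) such that 𝒜 accepts w and its k-th output letter is (b,d).

A deterministic PDRA 𝒜ᵏ with r + 2 registers recognises these words. It simulates 𝒜, counts outputs up to k in its state, and saves the k-th output datum in one extra register. It uses the other extra register to read one letter ahead, so it knows when w has ended.

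The transducers are equal if and only if L(𝒜) = L(ℬ) and L(𝒜ᵏ) = L(ℬᵏ) for all k. The cutoff does not depend on the number of states, so one 12(r + 2)-sample S serves for all k. Hence the transducers are equal if they agree on inputs with data in S.

This is an equivalence problem for deterministic pushdown transducers over finite alphabets, which is decidable [14]. ∎

### Uninterpreted relations

Now let guards use equality and relation symbols of any arity from a finite signature. There are no data constants, and relations are false on tuples containing ♯.

**Theorem 8.** It is decidable whether two such deterministic PDRAs accept the same words over every structure for the signature. Equivalence is also decidable when the data domain is the countable random graph.

*Proof.* We first show that if there is a counterexample, then there is a sparse one. Fix the tags and the length n of a counterexample.

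A *pattern* consists of a partition of [n] and a set of facts R(B₁,…,B_k) about its blocks. Every data word with the fixed tags induces a pattern, which determines the transitions taken by both automata. Conversely, every pattern is induced by a word over the structure formed by its own blocks.

Write P ≤ P′ if the partition of P refines that of P′ and the induced map on blocks sends facts to facts. This is a finite partial order.

Take all reads as sources, and expand the tests along each accepting transition sequence into monomials, as in Lemma 6. The difference of the two characteristic functions becomes

$$
h(P')=\sum_{P\le P'}\alpha_P .
$$

Every P with α_P ≠ 0 arises from a monomial of a single transition sequence. Its partition is local for that sequence. Blocks that occur together in one of its facts have intersecting sets V_B.

Choose P minimal with α_P ≠ 0. Then h(P) = α_P, so P is itself a counterexample. By Lemma 5(a), its blocks can be ordered so that each shares facts with at most 3r − 1 earlier blocks.

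We now embed all such patterns in one structure U, using adjacency labels in the style of [8]. An element of U is a tuple (d₀,…,d_{3r−1}; Ψ). Here the dᵢ are natural numbers and Ψ is a set of facts about the indices 0,…,3r − 1. Call d₀ the *name* of the element.

Declare R(u₁,…,u_k) true when some argument (d₀,…,d_{3r−1}; Ψ) has a fact R(j₁,…,j_k) in Ψ such that d_{j₁},…,d_{j_k} are the names of u₁,…,u_k.

To embed P, give its blocks distinct names. Let each block list the names of the earlier blocks with which it shares a fact, padding the list with its own name. Let it record in Ψ the facts in which it is the last block. Every fact of P is recorded, and only facts of P are recorded. So P is an induced substructure of U.

Thus the automata agree over all structures if and only if they agree over U. Over U they are simulated by deterministic PDRAs with equality only: each register is replaced by 3r registers, and the finite components Ψ are kept in states and tags. Theorem 2 applies.

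For the random graph, replace the edge test on registers i, j by i ≠ j ∧ (R(i,j) ∨ R(j,i)). This formula defines a graph in every structure, and every graph arises in this way. Every finite graph is an induced subgraph of the random graph, so the first statement applies. ∎

### Unambiguous and weighted automata

**Corollary 9.** Over an effective domain, universality of unambiguous PDRAs is decidable, even with guessing. Their equivalence problem reduces to that of unambiguous context-free grammars over finite alphabets.

*Proof.* Let S contain every minterm of size at most 12r + 1, and 12r elements of each other minterm.

Suppose an accepting run on a word over S guesses some d ∉ S. The minterm of d contains another value d′ ∉ S. Exchanging d and d′ throughout the run gives a second accepting run, which is impossible.

So guesses can be restricted to S. This gives an ordinary unambiguous pushdown automaton for L(𝒜) ∩ (Σ × S)*, with one extra bit of state enforcing the prefix condition on accepting runs.

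Theorem 1 now gives the reduction for equivalence. For universality, take ℬ to accept all words. Universality of unambiguous context-free grammars is decidable [12]; see also [4]. ∎

The paper [1] leaves the complexity of equivalence for weighted register automata between PSPACE and EXPTIME. These automata have no stack. Their weights are specified by quantifier-free case distinctions on the old registers, the input and the new registers, and runs of nonzero weight store only input values.

**Corollary 10.** Over the equality atoms, two inequivalent ℚ-weighted k-register automata differ on a word with at most 12(2k + 1) distinct values. Their equivalence problem is PSPACE-complete.

*Proof.* Such an automaton is a weighted PDRA with 2k + 1 registers: it reads, guesses the new register contents, tests, and copies. Theorem 1 gives the first statement.

Restricting to that many values gives ordinary weighted automata of exponential size, whose entries are computable in polynomial space. Equivalence of ordinary ℚ-weighted automata is in NC, by the method of [18]. Indeed, if their difference has matrices M_a and boundary vectors α, η, it is zero exactly when

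$$
\sum_{|w|=j}f(w)^2=(\alpha\otimes\alpha)\Big(\sum_a M_a\otimes M_a\Big)^j(\eta\otimes\eta)
$$

vanishes for all j below its dimension. Matrix powering takes polylogarithmic space, which here is polynomial space. PSPACE-hardness is noted in [1]. ∎

The same NC argument could be combined with the exponential witness bound of [1]. What Theorem 1 adds here is the linear bound on the number of values.

## 8. Limits of the cutoff

The bound 12r is optimal up to a constant factor. With r registers an automaton can accept exactly the words of r pairwise distinct values, and r values are needed to distinguish this language from the empty one.

There is no cutoff depending only on r for *inclusion*. Fix m and consider the words u_m u_{m−1} ⋯ u₁ with |u_j| = j. For 2 ≤ j ≤ m, let C_j be this condition:

> u_j = vd, where d does not occur in v, and u_{j−1} is the reverse of v.

A deterministic PDRA with three registers checks C_j by pushing u_j, popping d, and comparing the remaining cells with d and with the input.

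Among words of this shape, let 𝒜 accept those satisfying C_j for all even j. Let ℬ accept those violating C_j for some odd j. Then L(𝒜) ∖ L(ℬ) is nonempty, and by induction on j each of its words contains m distinct values. Comparing ℬ with the union of 𝒜 and ℬ shows that Theorem 1 also fails for the languages of automata with at most two accepting runs per word.

This paper does not settle equivalence for ordered data or for global freshness tests. Equivalence of unambiguous PDRAs is only reduced to its finite-alphabet counterpart, which to my knowledge is still open (see [4]).
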